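\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{examp}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\Ent}{\mathsf{H}}

\begin{document}
\title{On primitive groups with a doubly transitive suborbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite primitive permutation group which is not $2$-transitive, and suppose that a point stabiliser is $2$-transitive on a suborbit of length $v$. There is an associated suborbit of length $v(v-1)/k$, and the problem of bounding the integer $k$ goes back to Manning and Cameron. For a vertex-primitive $2$-arc transitive graph, $k$ is the number of geodesics joining two vertices at distance $2$. We prove that $k\leq 6$, and that in fact $k\leq 4$ except for the Higman--Sims graph. Moreover, $k\leq 2$ whenever $v>625$, so only finitely many groups have $k\geq 3$.
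\end{abstract}

\noindent{\bf Keywords:} Primitive groups; suborbits; $2$-arc transitivity; Higman--Sims graph

\section{Introduction}

Primitive permutation groups in which a point stabiliser is doubly transitive on one of its orbits were investigated by Manning \cite{Man} in the 1920s. Among them are the automorphism groups of the Odd graphs, of the folded cubes of odd valency, and of the $M_{22}$ and Higman--Sims graphs.

Let $G$ be a finite primitive group which is not $2$-transitive. Let $\Gamma$ be an orbital of $G$ such that $G_\alpha$ is $2$-transitive on the suborbit $\Gamma(\alpha)$, of length $v\geq3$ (see Section 2 for definitions). Two distinct points of $\Gamma(\alpha)$ lie together in $\Gamma(\gamma)$ for a constant number $k$ of points $\gamma$, and $G_\alpha$ has an orbit of length $v(v-1)/k$. If $\Gamma$ is self-paired, then it is a $2$-arc transitive graph, and $k$ is the number of common neighbours of two vertices at distance $2$.

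Manning showed that $G_\alpha$ has an orbit longer than $\Gamma(\alpha)$, and Cameron \cite{C72} strengthened this to $2k<v$; see also \cite{C74,C75}. This work left open whether $k$ is bounded by an absolute constant. Cameron and Praeger studied the case where $G_\alpha$ induces a projective linear group on $\Gamma(\alpha)$ in \cite{CP82}. Their main result in \cite{CP83}, together with the classification of the $2$-transitive groups, gives $k\leq6$ provided that $\Gamma$ is self-paired and that $G_\alpha$ acts on $\Gamma(\alpha)$ faithfully and with no nontrivial abelian normal subgroup. To our knowledge no absolute bound has been proved in general. Our first result removes all three restrictions and identifies the extremal example.

\begin{theo}\label{main1}
Let $G$ be a finite primitive permutation group which is not $2$-transitive, let $G_\alpha$ be $2$-transitive on a suborbit $\Gamma(\alpha)$ of length $v\geq3$, and let $k$ be as above. Then either $k\leq4$, or $k=6$, $\Gamma$ is the Higman--Sims graph and $G$ is $HS$ or $HS.2$.
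\end{theo}

The $M_{22}$ graph has $k=4$, so both constants are best possible. Our second result gives the exact bound for large $v$.

\begin{theo}\label{main2}
Under the hypotheses of Theorem {\rm\ref{main1}}, if $v>625$ then $k\leq2$. Up to isomorphism there are only finitely many pairs $(G,\Gamma)$ with $k\geq3$.
\end{theo}

The method comes from the classification by Devillers, Jin, Li and Praeger \cite[Section 5]{DJLP} of the $2$-geodesic transitive graphs of prime valency and girth $3$. They identify the local action, read off intersection numbers from the orbit lengths of a geodesic stabiliser, and show that an automorphism fixing a neighbourhood pointwise is trivial by passing from vertex to vertex through common neighbours. We follow this plan with quadrangles in place of triangles. In particular, Lemma \ref{kernel} is modelled on \cite[Lemma 5.2]{DJLP}. For affine local actions we combine the resulting description of the stabiliser with two bounds on the degree of $G$, proved in Section 3.

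Almost simple local actions are treated in Section 5. That section overlaps with \cite{CP82,CP83}, and the connection with dual polar graphs in Subsection 5.3 is due to Cameron and Praeger. We give full proofs, since we need smaller values of $k$ and orbitals which need not be self-paired. Affine local actions are treated in Section 6, where both theorems are proved. The proofs depend on the classification of finite simple groups.

\begin{rem}
{\rm We do not determine the finitely many pairs with $k\in\{3,4\}$. The $M_{22}$ graph is the only such orbital that we know, and it is natural to ask whether there are others.}
\end{rem}

\section{Preliminaries}

Let $G$ be transitive on a finite set $\Omega$. An \emph{orbital} is an orbit $\Gamma$ of $G$ on ordered pairs of distinct points, and $\Gamma(\alpha)=\{\beta\mid(\alpha,\beta)\in\Gamma\}$ is the corresponding \emph{suborbit}. Reversing all pairs gives the \emph{paired} orbital $\Gamma^*$. If $\Gamma=\Gamma^*$ we regard $\Gamma$ as a graph. Throughout the paper $G,\Gamma,v,k$ are as in Theorem \ref{main1}, $n=|\Omega|$ and $m=v(v-1)/k$.

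\begin{examp}
{\rm (i) The Odd graphs have $k=1$, and the folded $v$-cubes with $v\geq5$ odd have $k=2$. The $M_{22}$ and Higman--Sims graphs have $(n,v,k)=(77,16,4)$ and $(100,22,6)$. See \cite{BCN}.

(ii) Primitivity cannot be omitted. The bipartite dual polar graph $D_e(q)$ is $2$-arc transitive with $k=q+1$.}
\end{examp}

By a theorem of Burnside, a $2$-transitive group is affine or almost simple. We use the list of the almost simple ones \cite[Section 7.7]{DM}, and the following results.

\begin{lemma}\label{known}
{\rm(a) (\cite{C72})} $G_\alpha$ is $2$-transitive on $\Gamma^*(\alpha)$.

{\rm(b) (\cite{P88})} $G$ has a unique minimal normal subgroup, which is either nonabelian simple or regular.
\end{lemma}

\begin{lemma}{\rm(\cite{Kan})}\label{kantor}
Let $L$ be $2$-transitive on the points of a finite linear space which has more than one line, at least three points on each line, and at least $16$ points. Then one of the following holds.

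{\rm(a)} $L$ is affine and the lines are cosets of subgroups of its socle.

{\rm(b)} The space is $PG(e-1,q)$ with $e\geq3$, and $L$ has socle $PSL(e,q)$.

{\rm(c)} The space is a Hermitian or Ree unital on $q^3+1$ points, and $L$ has socle $PSU(3,q)$ or $Ree(q)'$ respectively.
\end{lemma}

\begin{lemma}{\rm(\cite{Sei,T74,T81})}\label{building}
Let $\mathcal C$ be a connected chamber system of type $D_e$, $e\geq4$, whose panels have size $q+1\geq3$. Let $A$ be a chamber-transitive group of type-preserving automorphisms. Then $\mathcal C$ is the building of $P\Omega^+(2e,q)$, and $A$ contains this group.
\end{lemma}
\pf There are no residues of type $C_3$ or $H_3$, so the universal $2$-cover of $\mathcal C$ is a building \cite{T81}. By \cite{T74} it is that of $P\Omega^+(2e,q)$. The lift of $A$ is chamber-transitive, so it contains $P\Omega^+(2e,q)$ by \cite{Sei} and is almost simple. The deck group is a normal subgroup acting freely on chambers, and hence is trivial. \eop

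The next lemma collects facts taken from published tables: \cite[Appendix B]{DM} and \cite{RD} for (a), \cite{BHR,Atlas,PS} for (b), and \cite{Atlas,DLP,Wil} for (c). We count the Tits group as sporadic.

\begin{lemma}\label{tables}
{\rm(a)} In a primitive group of degree between $126$ and $212$, a point stabiliser is not $2$-transitive on any suborbit of length $25$, $27$ or $28$.

{\rm(b)} The only simple groups of order less than $3\cdot10^{10}$ with a proper subgroup $PSU(3,5)$ are $HS$ and $McL$, where the index is $352$ and $7128$ respectively. The subdegrees of $McL$ on $7128$ points are $1,252,750,2625,3500$.

{\rm(c)} Let $H$ be a core-free maximal subgroup of an almost simple sporadic group. Suppose that $V=O_p(H)$ is elementary abelian of order at least $29$, that $C_H(V)/V$ is cyclic, and that $H$ is transitive on $V\setminus\{1\}$. Then $H$ has index greater than $10^5$. If $|V|>100$, then either $H$ is the nonsplit extension $5^3{\cdot}PSL(3,5)$ in $Ly$; or $|V|=5^3$ in the Baby Monster, with index greater than $10^{25}$; or $|V|\in\{11^2,13^2,5^4\}$ in the Monster, with index greater than $10^{45}$.
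\end{lemma}

\noindent{\bf The bipartite double:}\quad Let $\Sigma$ be the graph on $\Omega\times\{0,1\}$ in which $(\alpha,0)$ is adjacent to $(\beta,1)$ when $\beta\in\Gamma(\alpha)$. Write $\Sigma(x)$ and $\Sigma_2(x)$ for the sets of vertices at distance $1$ and $2$ from $x$. The group $G$ is edge-transitive on $\Sigma$, and all vertex stabilisers are conjugate in $G$. By Lemma \ref{known}(a), each $G_x$ is $2$-transitive on $\Sigma(x)$. Hence $G$ is transitive on the $2$-geodesics starting in a given part.

The distance-$2$ graph on either part is therefore an orbital of $G$. It is connected and is neither complete nor complete multipartite, because $G$ is primitive and not $2$-transitive. In particular $\Sigma$ is connected.

For $z\in\Sigma_2(x)$ put $B(x,z)=\Sigma(x)\cap\Sigma(z)$. Counting the quadrangles on an edge shows that $|B(x,z)|=k$ for $x$ in either part. Thus $|\Sigma_2(x)|=m$. We call the $m$ sets $B(x,z)$, taken with multiplicity, the \emph{blocks} at $x$. Each vertex of $\Sigma(x)$ lies in $v-1$ blocks, and each pair of vertices lies in $k-1$ blocks.

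\section{Bounds for the degree}

In this section $k\geq3$. We prove one bound for $n$ which is effective when $v$ is small compared with $k^3$, and another which holds for all $v$.

\subsection{An eigenvalue bound}

Put
$$\tau=\frac{(v-1)(v-2k)}{k(k-1)},\qquad \lambda=\frac{k(v-2)^2}{v+k^2-3k},\qquad N(v,k)=\frac{m(m-\tau)}{\lambda-\tau}.$$
The first step below is a Gram matrix argument of a kind familiar for distance-regular graphs \cite[Section 4.4]{BCN}.

\begin{lemma}\label{spectral}
We have $v>2k$ and $n\geq1+v+m$. If $\lambda>\tau$, then $n\leq N(v,k)$.
\end{lemma}
\pf Let $A$ be the $n\times n$ adjacency matrix of $\Gamma$, and let $D,D'$ be those of the distance-$2$ graphs on the two parts of $\Sigma$. Then $AA^T=vI+kD$ and $A^TA=vI+kD'$. Let $t$ be an eigenvalue of $D$ with $0<t<m$. Such a $t$ exists, since a connected graph with only one positive eigenvalue is complete multipartite.

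Let $f$ be a unit eigenvector for $t$, and put $\theta=\sqrt{v+kt}$ and $g=A^Tf/\theta$. Then $g$ is a unit vector, $D'g=tg$ and $f^TAg=\theta$. For each ordered pair $(x,z)$ at distance $2$ in the first part, let $a=f(x)+f(z)$ and $b=\sum_{y\in B(x,z)}g(y)$. Summing over these pairs gives
$$\sum a^2=2(m+t),\qquad \sum ab=2(v-1)\theta,\qquad \sum b^2=v(v-1)+k(k-1)t.$$
By the Cauchy--Schwarz inequality,
$$0\leq(m+t)\big(v(v-1)+k(k-1)t\big)-2(v-1)^2(v+kt)=k(k-1)(t-m)(t-\tau).$$
Thus $t\leq\tau$. Hence $\tau>0$, so $v>2k$, and every eigenvalue of $D$ other than the simple eigenvalue $m$ is at most $\tau$. Since $m>v$, we also have $n\geq1+v+m$.

Fix $z\in\Sigma_2(x)$, and for $w\in\Sigma_2(x)\setminus\{z\}$ let $i_w=|B(x,w)\cap B(x,z)|$. Then $\sum i_w=k(v-2)$ and $\sum i_w(i_w-1)=k(k-1)(k-2)$. So at least $(\sum i_w)^2/\sum i_w^2=\lambda$ of the $i_w$ are nonzero, and each corresponding $w$ lies in $\Sigma_2(z)$. As ${\rm tr}\,D^2=nm$, it follows that
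$$nm\lambda\leq{\rm tr}\,D^3\leq m^3+\tau(nm-m^2).$$
That is, $n(\lambda-\tau)\leq m(m-\tau)$. \eop

\begin{lemma}\label{third}
If $k\geq5$, then $v>3k$.
\end{lemma}
\pf Suppose that $2k<v\leq3k$, and put $s=(v-1)/k<3$. Then $m=vs$ and $\tau\leq5s/4$. Since $(v-3)(v-3k)\leq0$,
$$m-\lambda=\frac{(v-1)(v^2-3kv+3k^2)-k^2}{k(v+k^2-3k)}<3s.$$
Hence $\lambda-\tau>s(v-17/4)>0$, and Lemma \ref{spectral} gives
$$v+1\leq n-m\leq\frac{m(m-\lambda)}{\lambda-\tau}<\frac{3vs}{v-17/4}.$$
This is false for $v\geq13$, as $s<3$. It is also false for $v=11,12$, where $k=5$. \eop

\subsection{An entropy bound}

A bound of the form $n\leq v^{O(\ln v)}$ follows from the logarithmic diameter bounds of Chen \cite{Chen}. We need smaller constants, and obtain them from the entropy of a random walk.

\begin{lemma}\label{entropy}
Let $\kappa=\frac{k-1}{k}-\frac1{k-1}$. Then
$$\ln n\leq\frac{(\ln v)^2}{\kappa(1-2/v)}.$$
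In particular, if $v>100$ then $n\leq v^{7\ln v}$, and if also $k\geq5$ then $n\leq v^{2\ln v}$.
\end{lemma}
\pf Let $\Ent$ denote entropy, with natural logarithms. For a distribution $\pi$ on a set of size $s\geq3$ with uniform distribution $u$, put
$$\delta(\pi)=\ln s-\Ent(\pi),\qquad \eta(\pi)=1-\frac1s\Big(\sum\sqrt{\pi}\Big)^2.$$
Then
\begin{equation}\label{ineq}
\eta(\pi)\leq\delta(\pi)\leq s\|\pi-u\|_2^2\leq s\,\delta(\pi),\qquad
\delta(\pi)\leq\frac{\ln(s-1)}{1-2/s}\,\eta(\pi).
\end{equation}
The first two inequalities follow from Jensen's inequality. The third follows from Pinsker's inequality and $\|\pi-u\|_2^2\leq\frac12\|\pi-u\|_1^2$. The last is the logarithmic Sobolev inequality of \cite[Theorem A.1]{DSC}.

Let $X_0,X_1,\dots$ be the simple random walk on $\Sigma$ from a fixed vertex. Put $h_i=\Ent(X_i)$ and $d_i=h_{i+1}-h_i$. Then $d_0=\ln v$, $\sum d_i=\ln n$, and $\Ent(X_i\mid X_{i+1})=\ln v-d_i$.

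Fix $i\geq1$, put $X=X_{i-1}$, and let $Y,Y'$ be independent uniformly random neighbours of $X$. If $Y=Y'$ put $Z=X$, and otherwise choose $Z$ uniformly from $B(Y,Y')\setminus\{X\}$. Given $X$ and $Y$, a vertex $z\in\Sigma(Y)\setminus\{X\}$ can arise from exactly $k-1$ choices of $Y'$, so $Z$ is uniform on $\Sigma(Y)$. Hence $(Y,Z)$ and $(Y',Z)$ are both distributed as $(X_i,X_{i+1})$. Therefore
$$\Ent(X,Y,Y')=h_{i-1}+2\ln v,\qquad \Ent(Z,Y,Y')\leq h_{i+1}+2(\ln v-d_i),$$
and so
\begin{equation}\label{drop}
\Ent(Z\mid Y,Y')-\Ent(X\mid Y,Y')\leq d_{i-1}-d_i.
\end{equation}

We bound the left side from below. The event $Y=Y'$ contributes zero. Condition on $Y=y$, and let $\rho$ be the distribution of $X$ on $\Sigma(y)$. For $w\in\Sigma_2(y)$, the event $Y'=w$ has probability $p_w=\rho(B(y,w))/v$. Given this event, the distribution $\pi_w$ of $X$ is the normalised restriction of $\rho$ to $B(y,w)$, and that of $Z$ is $\pi_w'=(1-\pi_w)/(k-1)$. As $\pi_w'-u=-(\pi_w-u)/(k-1)$, it follows from (\ref{ineq}) that
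$$\Ent(\pi_w')-\Ent(\pi_w)=\delta(\pi_w)-\delta(\pi_w')\geq\Big(1-\frac{k}{(k-1)^2}\Big)\eta(\pi_w).$$
Counting the blocks on a point and on a pair of points gives
$$\sum_wp_w\eta(\pi_w)=\frac{v-1}{v}-\frac{v-k+(k-1)(\sum\sqrt\rho)^2}{kv}=\frac{k-1}{k}\,\eta(\rho).$$
The average of $\delta(\rho)$ over $y$ is $d_{i-1}$. So (\ref{ineq}) and (\ref{drop}) yield $d_{i-1}-d_i\geq c\,d_{i-1}$, where $c=\kappa(1-2/v)/\ln(v-1)$. Hence $\ln n=\sum d_i\leq(\ln v)/c$. Finally, $\kappa\geq1/6$ for $k\geq3$, and $\kappa\geq11/20$ for $k\geq5$. \eop

\subsection{Small valencies}

From now until the end of Subsection 6.1 we assume that
$$k\geq5,\quad\text{or}\quad k\geq3\ \text{ and }\ v>625.\eqno(*)$$
By Lemma \ref{third} we then have $v>3k$ and $v\geq16$. Recall that $k$ divides $v(v-1)$. Table 1 records some cases of Lemma \ref{spectral}.

\begin{table}[ht]
\caption{Bounds for $n$}
\medskip
\centering
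\small
\begin{tabular}{|c|ccccccccccc|}
\hline
$v$&16&19&22&25&25&25&27&28&28&28&126\\
$k$&5&6&6&5&6&8&6&6&7&9&6\\
\hline
$1+v+m$&65&77&100&146&126&101&145&155&137&113&2752\\
$\lfloor N(v,k)\rfloor$&62&70&101&212&141&87&173&190&141&95&34066\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{small}
We have $v\neq28$. If $v$ is a prime power less than $100$, then $v\geq29$ and $n<25000$; if in addition $v\leq32$, then $n\leq404$.
\end{lemma}
\pf Here $5\leq k<v/3$. All pairs $(v,k)$ in which $v=28$, or $v$ is a prime power less than $29$, appear in Table 1. Each of them either has an empty range for $n$ or contradicts Lemma \ref{tables}(a).

For prime powers $29\leq v\leq32$ the pairs are $(29,7)$, $(31,5)$, $(31,6)$, $(31,10)$ and $(32,8)$, and each has $\lambda>\tau$ and $N(v,k)<405$. Now let $32<v<100$. If $k=5$, then $v\in\{41,61,71,81\}$, and in each case $\lambda>\tau$ and $N(v,5)<22300$. If $k\geq6$, then
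$$\frac m\lambda=\frac{v(v-1)}{(v-2)^2}\Big(1+\frac{v-3k}{k^2}\Big)<3.4,\qquad \tau<\frac m5<0.68\lambda,$$
so $n<11m<25000$. \eop

\section{Vertex stabilisers}

For a vertex $x$ of $\Sigma$, let $L_x$ be the group induced by $G_x$ on $\Sigma(x)$, and let $K_x$ be the kernel of this action. Fix an edge $\{x,y\}$ and put $M=G_{xy}$.

\begin{lemma}\label{central}
If $K_x^{\Sigma(y)}\neq1$, then one of the following holds.

{\rm(a)} $L_y$ is affine of degree $v=p^d$, and $K_x^{\Sigma(y)}$ is a cyclic $p'$-group of order less than $\sqrt v$, semiregular on $\Sigma(y)\setminus\{x\}$.

{\rm(b)} $L_y$ has socle $PSL(e,q)$ with $e\geq3$, and $K_x^{\Sigma(y)}$ consists of central collineations with centre $x$ and contains all elations with centre $x$.

{\rm(c)} $L_y$ has socle $PSU(3,q)$, and $K_x^{\Sigma(y)}$ is the centre, of order $q$, of the Sylow subgroup of order $q^3$ fixing $x$. It is semiregular on $\Sigma(y)\setminus\{x\}$.
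\end{lemma}
\pf For distinct $w,z\in\Sigma(y)$, let $\ell(w,z)$ be the set of vertices adjacent to every vertex of $B(w,z)$. It is a subset of $\Sigma(y)$ of size at most $k$ containing $w$ and $z$. Any two of its members have common neighbourhood exactly $B(w,z)$. So these sets are the lines of an $L_y$-invariant linear space on $\Sigma(y)$.

The group $K_x$ fixes $B(x,z)$ pointwise, and hence fixes every line through $x$. As $K_x^{\Sigma(y)}\neq1$, the lines have at least three points, and Lemma \ref{kantor} applies. Note that $K_x^{\Sigma(y)}$ is normal in $(L_y)_x$.

In the affine case take $x$ as origin. The lines through $x$ partition the socle into subgroups of order at most $\sqrt v$. The endomorphisms preserving each member of such a partition form a field, and (a) follows. In the projective case the elations with centre $x$ form the unique minimal normal subgroup of $(L_y)_x$, which gives (b). In the Hermitian unital, the kernel of $(L_y)_x$ on the lines through $x$ is the minimal normal subgroup described in (c). In the Ree unital this kernel is trivial. \eop

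\begin{lemma}\label{kernel}
The group $K_x$ is soluble, and each prime dividing its order divides $|K_x^{\Sigma(y)}|\,|K_y^{\Sigma(x)}|$. If $K_x^{\Sigma(y)}$ and $K_y^{\Sigma(x)}$ are semiregular on $\Sigma(y)\setminus\{x\}$ and $\Sigma(x)\setminus\{y\}$ respectively, then $K_x\cap K_y=1$.
\end{lemma}
\pf List the vertices as $x=u_0,u_1,\dots$, with each $u_i$ $(i\geq1)$ adjacent to an earlier vertex. The groups $K_{u_0}\cap\dots\cap K_{u_i}$ form a subnormal series of $K_x$ whose factors embed in $K_x^{\Sigma(y)}$ or $K_y^{\Sigma(x)}$. With Lemma \ref{central} this proves the first assertion.

Assume semiregularity, and let $g\in K_x\cap K_y$ and $z\in\Sigma(y)\setminus\{x\}$. Then $g$ fixes the vertices of $B(x,z)$, one of which lies in $\Sigma(z)\setminus\{y\}$. As $g\in K_y$, it follows that $g\in K_z$. The same argument applies at each end of every edge, so $g=1$ by connectivity. \eop

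\begin{lemma}\label{types}
Either $L_x$ and $L_y$ are both affine, or they are almost simple and permutationally isomorphic. In the second case, either $K_x=K_y=1$, or Lemma {\rm\ref{central}(b)} describes both $K_x^{\Sigma(y)}$ and $K_y^{\Sigma(x)}$.
\end{lemma}
\pf Let $L_x$ be almost simple, so that $K_x$ is the soluble radical of $G_x$. Suppose that $L_y$ is affine, with $v=p^d$. Since $G_x\cong G_y$, the prime $p$ divides $|K_x|$. By Lemmas \ref{central} and \ref{kernel}, $p$ divides $|K_y^{\Sigma(x)}|$. So either $v=q^3+1$ and $p\mid q$, or $v=(q^e-1)/(q-1)$ with $e\geq3$ and $p\mid q(q-1)$. The first is absurd. The second contradicts Zsigmondy's theorem, as $63$ is not a prime power.

Thus $L_y$ is almost simple, $L_x\cong L_y$ and $|K_x|=|K_y|$. Isomorphic almost simple $2$-transitive groups of equal degree are permutationally isomorphic. If $K_x=K_y$, then this group is normal in $\langle G_x,G_y\rangle=G$ and so is trivial. Otherwise $K_x^{\Sigma(y)}$ and $K_y^{\Sigma(x)}$ are both nontrivial.

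It remains to exclude Lemma \ref{central}(c), with $q=p^f$. In that case $K_x\cong K_x^{\Sigma(y)}$ by Lemma \ref{kernel}, so $K_x$ is abelian and $M$ is transitive on its $q-1$ nonidentity elements. The socle of $L_x$ acts trivially on a set of this size. Hence $q-1$ divides $|{\rm Out}\,PSU(3,q)|=2f(3,q+1)$. This forces $q=3$ and $v=28$, contrary to Lemma \ref{small}. \eop

\section{Almost simple local actions}

In this section $L_x$ is almost simple with socle $T$, and we prove the following.

\begin{prop}\label{AS}
If $(*)$ holds and $L_x$ is almost simple, then $k=6$, $\Gamma$ is the Higman--Sims graph and $G$ is $HS$ or $HS.2$.
\end{prop}

Fix a $2$-geodesic $(x,y,z)$, and put $B=B(x,z)$, $X=G_{xz}$ and $S=G_{xyz}$. Then $|M:S|=v-1$, and $X$ is transitive on $B$ with point stabiliser $S$. In particular $B$ is a union of $S$-orbits. Some element of $G_y$ interchanges $x$ and $z$, and it normalises $X$ and $S$. In Subsections 5.1 and 5.2 all vertex stabilisers act faithfully on their neighbourhoods, by Lemma \ref{types}.

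\subsection{Alternating, symplectic and sporadic groups}

\begin{lemma}\label{mathieu}
If $T$ is $A_v$, $M_{22}$, $M_{23}$ or $M_{24}$, then the conclusion of Proposition {\rm\ref{AS}} holds.
\end{lemma}
\pf If $T=A_v$, then every $k$-subset of $\Sigma(x)$ is a block, whereas $\binom vk>m$. Otherwise $22\leq v\leq24$ and $T$ is $3$-transitive, so each triple lies in $(k-1)(k-2)/(v-2)$ blocks. As $5\leq k\leq7$, this forces $(v,k)=(22,6)$.

By Table 1, $n=100$ or $101$. The group $G_\alpha$ has orbits of lengths $1,22,77$ and fixes only one point, so $n=100$ and $G$ has rank $3$. Thus $\Gamma$ is self-paired, and is strongly regular with parameters $(100,22,0,6)$. By \cite{Gew} it is the Higman--Sims graph, whose automorphism group is $HS.2$. Finally $|G|\geq100|M_{22}|=|HS|$. \eop

\begin{lemma}\label{sporadic}
$T$ is not $Sp(2e,2)$, $HS$ or $Co_3$.
\end{lemma}
\pf In these cases $M$ is $O^\pm(2e,2)$ with $e\geq3$, $PSU(3,5).2$ or $McL.2$, and has no outer automorphisms. So its actions on $\Sigma(x)\setminus\{y\}$ and $\Sigma(y)\setminus\{x\}$ are equivalent, and $S=M_{y'}$ for some $y'\in\Sigma(x)\setminus\{y\}$.

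The $S$-orbits on $\Sigma(x)\setminus\{y,y'\}$ have lengths $2^{2e-2}$ and $v-2-2^{2e-2}$ for $Sp(2e,2)$, lengths $12,72,90$ for $HS$, and lengths $112,162$ for $Co_3$. Since $3\leq k<v/3$ and $k\mid v(v-1)$, we must have $T=HS$ and $k=14$. Then $B$ consists of $y$, $y'$ and the orbit of length $12$. It is preserved by the setwise stabiliser of $\{y,y'\}$, a maximal subgroup of $HS$ of order $2880$, which is therefore the full stabiliser of $B$. But $|X|=|HS|/m=20160$, a contradiction. \eop

\subsection{Groups of Lie rank one}

Here $T$ is $PSL(2,q)$, $PSU(3,q)$, $Sz(q)$ or $Ree(q)$, where $q=p^f$. Since $v\geq16$ and $v\neq28$, we have $q\geq4$. For each edge $\{u,u'\}$ put $Q_{uu'}=O_p(G_{uu'})$. This is a Sylow $p$-subgroup of the socles of both $G_u$ and $G_{u'}$. It is regular on $\Sigma(u)\setminus\{u'\}$ and on $\Sigma(u')\setminus\{u\}$.

\begin{lemma}\label{fixes}
We have $S=G_{y'xy}$ for some $y'\in\Sigma(x)\setminus\{y\}$. Moreover $T\neq PSL(2,q)$, and $X$ fixes $y'$.
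\end{lemma}
\pf As $M=Q_{xy}{:}S$, the group $T_0=S\cap T$ is a complement to $Q_{xy}$ in $T_y$. Hence $T_0=T_{yy'}$ for some $y'$. This cyclic $p'$-group is normal in $S$ and fixes only $y$ and $y'$ in $\Sigma(x)$. So $S$ fixes $y'$, and $S=G_{y'xy}$ by orders. If $T=PSL(2,q)$, then the remaining $T_0$-orbits have length at least $(q-1)/2$. This gives $k\geq v/2$, a contradiction.

Put $X_0=X\cap T$. Since $G_x=TS$, we have $X=X_0S$, so $X_0$ is transitive on $B$ with stabiliser $T_0$. The order of $T_0$ is $(q^2-1)/(3,q+1)$ in the unitary case and $q-1$ otherwise. By the lists in \cite{BHR}, a maximal subgroup of $T$ containing $T_0$ stabilises $y$, or $y'$, or $\{y,y'\}$, or the line $\ell$ of the unital through $y$ and $y'$. The one exception is $M_{10}<PSU(3,5)$. A subgroup of $M_{10}$ containing an element of order $8$ has order $8$, $16$ or $720$, and so is not $X_0$, as $3\leq k<42$.

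Suppose that $X_0$ does not fix $y'$. Since $k\geq3$, it stabilises $\ell$, and $B\subseteq\ell$. It induces on $\ell$ a subgroup of $PGL(2,q)$ containing a cyclic group of order $q-1$, or of order $(q-1)/2\geq13$ in the Ree case. This subgroup does not stabilise $y$, $y'$ or $\{y,y'\}$, and it does not contain $PSL(2,q)$ because $p\nmid|T_0|$. By Dickson's list of subgroups it is $S_4<PGL(2,5)$. Thus $T=PSU(3,5)$ and $(v,k)=(126,6)$.

By Table 1, $2752\leq n\leq34066$, so $|G|<3\cdot10^{10}$. A faithful module for $PSU(3,5)$ has dimension at least $8$ in characteristic $5$, and at least $20$ otherwise. Also $|T|>n$. So $T$ cannot act faithfully on a characteristically simple group of order $n$, and by Lemma \ref{known}(b), $G$ is almost simple. By Lemma \ref{tables}(b), its socle is $McL$ and $n=7128$. But then there is no suborbit of length $126$. Hence $X_0$, and therefore $X$, fixes $y'$. \eop

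\begin{lemma}\label{rankone}
$T$ is not of Lie rank one.
\end{lemma}
\pf Suppose that it is. By Lemma \ref{fixes}, $X=U{:}S$, where $U=X\cap Q_{y'x}$ has order $k$. As $O_p(S)=1$, we have $U=O_p(X)$. Interchanging $x$ and $z$, we obtain $y''\in\Sigma(z)\setminus\{y\}$ fixed by $S$, with $U\leq Q_{zy''}$. Let $Q_1,\dots,Q_4$ be the groups belonging to the successive edges of $(y',x,y,z,y'')$. All are normalised by $S$, and $U\leq Q_1\cap Q_4$.

In the unitary and Suzuki cases, the only minimal $S$-invariant subgroup of $Q_i$ is $Z(Q_i)$. In the Ree case there is exactly one more, namely $C_{Q_i}(t)$, where $t$ is the unique involution of $S$; the two are distinguished by the fact that $t$ inverts $Z(Q_i)$. Let $Z_1$ be a minimal $S$-invariant subgroup of $U$, and let $Z_i$ be the subgroup of $Q_i$ of the same kind. Then $Z_4=Z_1$.

Now $Q_i$ and $Q_{i+1}$ are opposite Sylow subgroups in the socle of one vertex stabiliser, on which $S$ acts by diagonal and field automorphisms. Identify $Z_i$ and $Z_{i+1}$ with $F_q$. Diagonal automorphisms act on them by mutually inverse scalars, and the trace form shows that they are dual $F_pS$-modules. Applying this three times, we find that $Z_1=Z_4$ is self-dual.

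A generator of $T_0$ acts on $Z_1$ as a scalar $\zeta$ of order $q-1$, or possibly $(q-1)/2$ in the Ree case. Self-duality gives $\zeta^{-1}=\zeta^{p^a}$ with $0\leq a<f$, so $\zeta$ has order at most $q/p+1$. This leaves only $T=PSU(3,4)$. There $T_0$ is irreducible on $Q_1/Z(Q_1)$, so $U=Z(Q_1)$ and $(v,k)=(65,4)$, contrary to $(*)$. \eop

\subsection{Projective groups}

Here $T=PSL(e,q)$ with $e\geq3$ and $q=p^f$. We regard each $\Sigma(u)$ as the point set of $PG(e-1,q)$. Since $v\geq16$, the group $SL(e-1,q)$ is quasisimple. Some two blocks at $x$ are disjoint, since otherwise the distance-$2$ graph would be complete. In particular $B$ is not a hyperplane.

\begin{lemma}\label{line}
The block $B$ is a line of $\Sigma(x)$, and $e\geq4$.
\end{lemma}
\pf By the preceding remark it suffices to prove that $B$ is a line.

Suppose first that $K_y\neq1$. This group preserves $B$, and by Lemma \ref{types} it induces all elations of $\Sigma(x)$ with centre $y$. The same holds for every point of $B$, so $B$ is a subspace, of vector dimension $j$ say. The number of $j$-subspaces containing $y$ is $|M:M_B|$. It divides $v-1$ and is coprime to $q$, so it is at most $(q^{e-1}-1)/(q-1)$. Thus $j\in\{2,e-1\}$, and $B$ is a line.

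Now suppose that $K_x=K_y=1$. The group $E=E_{xy}=O_p(M)$ is both the group of elations of $\Sigma(x)$ with centre $y$ and the group of elations of $\Sigma(y)$ with centre $x$. These descriptions give $E$ the same $F_q$-structure, since $F_q$ is the endomorphism ring of $E$ as a module for the last term of the derived series of $M$. The stabiliser $E_z$ is a hyperplane of $E$. So it consists of the elations of $\Sigma(x)$ with centre $y$ whose axes contain a certain line $\ell$ through $y$, and $M_\ell=N_M(E_z)=ES$.

It follows that $S$ is transitive on the lines through $y$ other than $\ell$. On each of these lines $E_z$ is transitive on the points other than $y$. So $\Sigma(x)\setminus\ell$ is an $S$-orbit, of length greater than $k$, and hence $B\subseteq\ell$. Further, $|M_\ell:S|=q$, and $M_\ell$ induces at least $AGL(1,q)$ on $\ell\setminus\{y\}$. So the group induced by $S$ contains a cyclic group of order $q-1$ which fixes a point $y'\in\ell\setminus\{y\}$ and is transitive on $\ell\setminus\{y,y'\}$. Therefore $B=\ell$ or $B=\ell\setminus\{y'\}$.

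Suppose that $B=\ell\setminus\{y'\}$. Then $k=q\geq3$, and $(e,q)\neq(3,4)$ by $(*)$. The group $X$ fixes $y'$, and $S=M_{y'}$ by orders. So the pointwise stabiliser $R$ of $\ell$ in $G_x$ is the kernel of $X$ on $B$. By symmetry, $R$ is also the pointwise stabiliser in $G_z$ of the line of $\Sigma(z)$ containing $B$.

Let $W$ be the vector space underlying $\Sigma(x)$. Then $O_p(R)={\rm Hom}(W/\ell,\ell)$, and $R/O_p(R)\leq GL(W/\ell)$ contains all elements whose determinant is an $e$th power. As $(e,q)\neq(3,4)$, this group is irreducible on $W/\ell$ over $F_p$, with endomorphism ring $F_q$. Hence the minimal normal subgroups of $R$ in $O_p(R)$ are the $q+1$ groups $F_u={\rm Hom}(W/\ell,u)$ with $u\in\ell$.

Applying the same description at $z$, we see that $F=E_{zy}\cap R$ is one of these groups. It is normalised by $S$, so it is $F_y$ or $F_{y'}$. Elation groups with different centres meet trivially. If $F=F_y$, then $F\leq E_{xy}\cap E_{zy}=1$, computing in $G_y$. If $F=F_{y'}$, then $X$ normalises $F$, so $F\leq E_{zy}\cap E_{zw}=1$ for $w\in B\setminus\{y\}$. Both are contradictions, so $B=\ell$. \eop

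\begin{lemma}\label{proj}
$T$ is not $PSL(e,q)$ with $e\geq3$.
\end{lemma}
\pf Suppose that it is. By Lemma \ref{line}, all blocks are lines, $k=q+1$ and $e\geq4$. By $(*)$, $PSL(e-2,q)$ is nonabelian simple.

Let $y'\in B\setminus\{y\}$. For each $w\in B(y,y')\setminus\{x\}$ the line $B(x,w)$ contains $y$ and $y'$, and so equals $B$. Thus each $2$-geodesic lies in a unique subgraph $K_{q+1,q+1}$, which we call a \emph{quad}. The quads on $\{x,y\}$ correspond to the lines of $\Sigma(x)$ through $y$, and also to the lines of $\Sigma(y)$ through $x$. This gives an $M$-equivariant bijection between the points of the quotient spaces $\Sigma(x)/y$ and $\Sigma(y)/x$. It is a collineation, because a line in either space consists of two points and the shorter of the two remaining orbits of their stabiliser in $M$. Call the common quotient $\Pi_{xy}$.

Define a \emph{chamber} to be an edge $\{x,y\}$, with $x$ in the first part of $\Sigma$, together with a maximal flag $(F_1,\dots,F_{e-2})$ of $\Pi_{xy}$. The chambers containing a vertex $u$ correspond to the maximal flags of $\Sigma(u)$. Two chambers are $i$-adjacent, for $1\leq i\leq e-2$, if they differ only in $F_i$. They are $a$-adjacent if they share $x$ and their flags in $\Sigma(x)$ differ only in the point. We define $b$-adjacency in the same way using $y$. This chamber system is connected and $G$ is chamber-transitive. Every rank $2$ residue not of type $\{a,b\}$ is a residue in some $\Sigma(u)$.

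Consider a residue of type $\{a,b\}$. Its chambers have a common quad $\Phi=F_1$. For $u\in\Phi$, let $P_u$ be the quotient of $\Sigma(u)$ by the line $\Sigma(u)\cap\Phi$. Each edge $\{u,u'\}$ of $\Phi$ identifies $P_u$ with $P_{u'}$, and these identifications commute with the pointwise stabiliser $J$ of $\Phi$. The stabiliser of $\Phi$ in $M$ induces at least $PSL(e-2,q)$ on $P_x$, and its quotient by $J$ embeds in the soluble group $A\Gamma L(1,q)^2$. So $J$ is $2$-transitive on the points of $P_x$. A composite of the identifications round a closed walk centralises this action and is therefore trivial. Hence the residue has exactly one chamber on each edge of $\Phi$, and is a generalized digon.

The chamber system thus has type $D_e$, with $a$ and $b$ both joined to $1$. By Lemma \ref{building}, $G_x$ and $G_y$ are maximal parabolic subgroups of different types in a type-preserving group containing $P\Omega^+(2e,q)$. Such subgroups are not conjugate, a contradiction. \eop

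\noindent{\bf Proof of Proposition \ref{AS}.} We have $v\geq16$ and $v\neq28$. Every almost simple $2$-transitive group of such a degree is covered by Lemma \ref{mathieu}, \ref{sporadic}, \ref{rankone} or \ref{proj}. \eop

\section{Affine local actions}

\subsection{Exclusion of the affine case}

Suppose that $(*)$ holds and that $L_x$ and $L_y$ are affine, of degree $v=p^d$. By Lemma \ref{small}, $v\geq29$. Put $H=G_x$ and $V=O_p(H)$, and let $r_0$ be the least prime different from $p$.

\begin{lemma}\label{affstab}
The group $V$ is elementary abelian and regular on $\Sigma(x)$, and $H=V{:}M$ is transitive on $V\setminus\{1\}$. Moreover $C_H(V)=V\times K_x$ with $K_x$ cyclic, and $|H|<v^{d+3/2}$.
\end{lemma}
\pf By Lemmas \ref{central} and \ref{kernel}, $K_x\cong K_x^{\Sigma(y)}$ is a cyclic $p'$-group of order less than $\sqrt v$. Let $R/K_x$ be the socle of $L_x$. Then $R\leq H'K_x$, so $R$ centralises $K_x$, and hence $R=V\times K_x$. The assertions now follow from $L_x\leq AGL(d,p)$. \eop

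\begin{lemma}\label{order}
We have $|G|<r_0^{\,v-1}/(2(v-1))$.
\end{lemma}
\pf By Lemma \ref{affstab}, $|G|<nv^{d+3/2}$. For $v<100$ the result follows on substituting the bounds of Lemma \ref{small}. For $v>100$, by Lemma \ref{entropy} it suffices that
$$c(\ln v)^2+(d+\tfrac52)\ln v+\ln2<(v-1)\ln r_0,$$
where $c=2$ if $v\leq625$, and $c=7$ otherwise. This holds for the primes from $101$ to $113$. For $v\geq121$ it follows from $d\leq\log_3v$ if $p$ is odd, and from $d=\log_2v$ and $r_0=3$ if $p=2$. \eop

\begin{prop}\label{affine}
If $(*)$ holds, then $L_x$ is not affine.
\end{prop}
\pf Suppose that it is. Then so is $L_y$, by Lemma \ref{types}, and the preceding lemmas apply. The group $H$ is transitive on the nontrivial linear characters of $V$. Hence a nontrivial $V$-module in characteristic other than $p$, which is isomorphic to all its $H$-conjugates, has dimension at least $v-1$. We use this repeatedly. Let $N$ be the minimal normal subgroup of $G$, as in Lemma \ref{known}(b).

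Suppose that $N$ is regular. As $H$ is maximal, $N$ has no proper nontrivial $H$-invariant subgroup. So $C_N(V)=1$, and $p\nmid|N|$. For a prime $r$ dividing $|N|$, coprime action shows that $V$ normalises a unique Sylow $r$-subgroup of $N$. This subgroup is $H$-invariant, so $N$ is an elementary abelian $r$-group. Then $|N|\geq r^{v-1}$, contradicting Lemma \ref{order}.

Thus $N$ is nonabelian simple and $N_x\neq1$. Suppose that $V\cap N=1$. Then $N_x\leq C_H(V)=V\times K_x$, and so $N_x\leq K_x$. Hence $N_x=N_y$ is normal in $\langle G_x,G_y\rangle=G$, which is impossible. As $V$ is a minimal normal subgroup of $H$, it follows that $V\leq N$. There are four cases.

\medskip
(i) \emph{$N$ is alternating.} Its natural permutation module has dimension at least $v-1$. So $|G|\geq(v-1)!/2$, contradicting Lemma \ref{order}.

\medskip
(ii) \emph{$N$ is of Lie type in characteristic $r\neq p$.} Let $D$ be the dimension of the corresponding algebraic group. Write the field parameter as $r^f$, as in $PSU(e,r^f)$, except that for the Suzuki and Ree groups we write it as $r^{2f}$. The order formulae give $|N|\geq r^{Df}/(2Df)$.

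Let $W$ be the irreducible module whose highest weight is the highest root. For $B_2$ and $F_4$ in characteristic $2$, and $G_2$ in characteristic $3$, including their twisted forms, $W$ has dimension at most $D/2$ and at most $2f$ conjugates under ${\rm Aut}\,N$. In all other cases it has dimension at most $D$ and at most $f$ conjugates, since graph automorphisms fix the highest root. The sum of the distinct conjugates is $H$-stable, so $Df\geq v-1$. Therefore $|N|\geq r^{v-1}/(2(v-1))$, contradicting Lemma \ref{order}.

\medskip
(iii) \emph{$N$ is of Lie type in characteristic $p$.} By the Borel--Tits theorem \cite{BT} and the maximality of $H$, each $N_\alpha$ is a parabolic subgroup of $N$, with unipotent radical $V_\alpha=O_p(G_\alpha)$. Identify $\Omega$ with this class of parabolic subgroups. Let $\beta\in\Gamma(\alpha)$. Lemma \ref{affstab}, applied at both ends of an edge of $\Sigma$, gives $V_\alpha\cap N_\beta=V_\beta\cap N_\alpha=1$.

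Choose an apartment containing both parabolic subgroups. A root subgroup is not contained in $N_\beta$ precisely when its opposite lies in $V_\beta$. So the roots of $V_\beta$ are the negatives of those of $V_\alpha$, and $N_\beta$ is opposite to $N_\alpha$. As $V_\alpha$ is transitive on the parabolic subgroups opposite to $N_\alpha$, all of them belong to $\Gamma(\alpha)$. Any two chambers of a thick spherical building have a common opposite \cite[3.30]{T74}. Hence $\Gamma(\alpha)\cap\Gamma(\gamma)\neq\emptyset$ for all $\alpha,\gamma$. Thus the distance-$2$ graph is complete, a contradiction.

\medskip
(iv) \emph{$N$ is sporadic.} By Lemmas \ref{tables}(c) and \ref{small}, $v>100$. As $H$ splits over $V$, we have $N\neq Ly$. In the remaining cases of Lemma \ref{tables}(c) we have $v\leq625$, so $k\geq5$ and $n\leq v^{2\ln v}$ by Lemma \ref{entropy}. This bound is less than $10^{21}$ for $v=125$, and less than $10^{37}$ for $v\leq625$. Both contradict the indices given in Lemma \ref{tables}(c). \eop

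\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

\noindent{\bf Proof of Theorem \ref{main1}.} If $k\geq5$, then $(*)$ holds. By Proposition \ref{affine}, $L_x$ is almost simple, and Proposition \ref{AS} gives the result. \eop

\noindent{\bf Proof of Theorem \ref{main2}.} If $k\geq3$ and $v>625$, then $(*)$ holds, and Propositions \ref{affine} and \ref{AS} give $v=22$, a contradiction. So $k\geq3$ implies $v\leq625$. Lemma \ref{entropy} then bounds $n$ by an absolute constant, which leaves only finitely many pairs $(G,\Gamma)$. \eop

\begin{thebibliography}{99}

\bibitem{BT} A. Borel and J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, \emph{Invent. Math.} 12 (1971), 95--104.

\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.

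\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{C72} P. J. Cameron, Permutation groups with multiply transitive suborbits, \emph{Proc. London Math. Soc.} (3) 25 (1972), 427--440.

\bibitem{C74} P. J. Cameron, Permutation groups with multiply transitive suborbits II, \emph{Bull. London Math. Soc.} 6 (1974), 136--140.

\bibitem{C75} P. J. Cameron, Suborbits in transitive permutation groups, in \emph{Combinatorics, Part 3}, Math. Centre Tracts 57, Amsterdam, 1974, 98--129.

\bibitem{CP82} P. J. Cameron and C. E. Praeger, Graphs and permutation groups with projective subconstituents, \emph{J. London Math. Soc.} (2) 25 (1982), 62--74.

\bibitem{CP83} P. J. Cameron and C. E. Praeger, On 2-arc transitive graphs of girth 4, \emph{J. Combin. Theory Ser. B} 35 (1983), 1--11.

\bibitem{Chen} K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620.

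\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{DJLP} A. Devillers, W. Jin, C. H. Li and C. E. Praeger, On distance, geodesic and arc transitivity of graphs, arXiv:1110.2235.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, \emph{Ann. Appl. Probab.} 6 (1996), 695--750.

\bibitem{DLP} H. Dietrich, M. Lee and T. Popiel, The maximal subgroups of the Monster, \emph{Adv. Math.} 469 (2025).

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{Gew} A. Gewirtz, Graphs with maximal even girth, \emph{Canad. J. Math.} 21 (1969), 915--934.

\bibitem{Kan} W. M. Kantor, Homogeneous designs and geometric lattices, \emph{J. Combin. Theory Ser. A} 38 (1985), 66--74.

\bibitem{Man} W. A. Manning, A theorem concerning simply transitive primitive groups, \emph{Bull. Amer. Math. Soc.} 35 (1929), 330--332.

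\bibitem{P88} C. E. Praeger, Primitive permutation groups with a doubly transitive subconstituent, \emph{J. Austral. Math. Soc. Ser. A} 45 (1988), 66--77.

\bibitem{PS} C. E. Praeger and L. H. Soicher, \emph{Low Rank Representations and Graphs for Sporadic Groups}, Cambridge University Press, 1997.

\bibitem{RD} C. M. Roney-Dougal, The primitive permutation groups of degree less than 2500, \emph{J. Algebra} 292 (2005), 154--183.

\bibitem{Sei} G. M. Seitz, Flag-transitive subgroups of Chevalley groups, \emph{Ann. of Math.} 97 (1973), 27--56.

\bibitem{T74} J. Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Math. 386, Springer, 1974.

\bibitem{T81} J. Tits, A local approach to buildings, in \emph{The Geometric Vein}, Springer, 1981, 519--547.

\bibitem{Wil} R. A. Wilson, Maximal subgroups of sporadic groups, \emph{Contemp. Math.} 694 (2017), 57--72.

\end{thebibliography}
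\end{document}
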